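# A short proof of the classification of rank 5 premodular categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruillard and Ortiz classified pseudo-unitary premodular categories of rank 5 up to Grothendieck equivalence, taking the modular case from the literature. We prove their theorem from one orbit count, the orthogonality of the $S$-matrix, and the absolute value of the Gauss sum. The symmetric and properly premodular cases need no computer search and no low-rank classification of categories. We also restore a case missing from the original list of Müger centers and twists.

## 1. The theorem

All categories are over $\mathbb C$. As in [BO], a pseudo-unitary category carries the spherical structure with positive dimensions, so $d_x\ge1$ for every simple object $x$. We write $\theta_x$ for the twist and $\mathcal C'$ for the Müger center. A premodular category is *properly premodular* if it is neither symmetric nor modular. The dihedral group of order $n$ is $D_n$, and $V=\mathbb Z_2\times\mathbb Z_2$. We write $\mathrm{Fib}$ for a pseudo-unitary modular category with simple objects $1,x$ and $x^2=1+x$.

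**Theorem.** *Let $\mathcal C$ be a pseudo-unitary premodular category of rank 5.*

1. *If $\mathcal C$ is symmetric, then $\mathcal C\simeq\operatorname{Rep}(\Gamma,z)$, where $z$ is central of order at most 2 and $\Gamma$ is one of*
$$\mathbb Z_5,\quad D_8,\quad Q_8,\quad D_{14},\quad \mathbb Z_5\rtimes\mathbb Z_4,\quad \mathbb Z_7\rtimes\mathbb Z_3,\quad S_4,\quad A_5 .$$
*The actions in the semidirect products are faithful.*

2. *If $\mathcal C$ is properly premodular, it is described by a row of the table below.*

3. *If $\mathcal C$ is modular, it has the fusion rules of $SU(2)_4$, $SU(2)_9/\mathbb Z_2$, $SU(5)_1$ or $SU(3)_4/\mathbb Z_3$.*

*Every case is realized.*

| | Fusion rules | $\mathcal C'$ | Further data |
|---|---|---|---|
| (a) | $\operatorname{Rep}D_{14}$ | $\operatorname{Rep}\mathbb Z_2$ | $d=(1,1,2,2,2)$ |
| (b) | $\operatorname{Rep}D_8$ | $\operatorname{Rep}\mathbb Z_2$ | $d=(1,1,2,1,1)$, $T=\operatorname{diag}(1,1,\theta,-1,-1)$, $\theta^4=\pm1$ |
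| (c) | $PSU(2)_8$ | $\operatorname{Rep}\mathbb Z_2$ | $\mathcal C\simeq(\mathrm{Fib}\boxtimes\mathrm{Fib})^{\mathbb Z_2}$ |
| (d) | $\operatorname{Rep}S_4$ | $\operatorname{Rep}S_3$ | $d=(1,1,2,3,3)$, $T=\operatorname{diag}(1,1,1,-1,-1)$ |
| (e) | $\operatorname{Rep}D_8$ | $\operatorname{Rep}V$ | $d=(1,1,1,1,2)$, $T=\operatorname{diag}(1,1,1,1,\pm i)$ |

Part 3 is [BNRW, Theorem 4.1]. Bruillard and Ortiz quote it without proof, and so do we. It is not used in parts 1 and 2, which are what their paper sets out to prove.

**A correction.** Row (e) is absent from [BO, Theorem 1.1], and [BO, Proposition 3.3] asserts that $\mathcal C'$ cannot have rank 4. Section 6 gives a counterexample to that assertion. It is a braided Tambara–Yamagami category, so the example itself is not new [Si]. The original list of Grothendieck classes is correct, and row (e) is the only exception to the centers and twists stated with it.

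### Previous proofs

The proof in [BO] treats each possible Müger center separately. It uses:

- a GAP search through groups of order up to 1806;
- the classification of modular categories of rank 4;
- the classification of integral modular categories of rank 7;
- an exhaustive search in rank 13;
- the classification of fusion categories of dimension $pq$;
- results on braided near-group categories, and a recognition theorem for dihedral fusion rules.

The strongest later result I know is due to Dong and Schopieray [DS]. They list the premodular categories of rank at most 6 up to braided equivalence, without assuming pseudo-unitarity. They obtain this as an application of their structure theory of near-integral categories, together with earlier literature. We do not reprove their finer result. The list of groups in part 1 is classical [Bu, Note A].

### What is new

The contribution is the proof, which uses none of the six inputs above and no near-integral theory. There are three main simplifications.

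- One orbit count (Lemma 2) handles both the solvable groups in part 1 and all of part 2.
- Two orthogonality relations and a triangle inequality replace the rank 4 classification.
- One congruence argument handles ranks 7 and 13 together.

De-equivariantization is also the starting point of [BO]. The Galois argument in §5.1 adapts one used for duality in [HR]; see [S1] for fixed-point-free automorphisms in general. Identity (3) below is in the spirit of [S2]. The fact $F^2=1$ in §5.2 is a special case of a theorem of Siehler [Si], and we prove it directly.

## 2. Standard facts

We write objects as elements of the Grothendieck ring, with structure constants $N_{xy}^z$. A category is *pointed* if all its simple objects are invertible.

**(F1) Symmetric categories** [De]. Every symmetric fusion category is $\operatorname{Rep}(G,z)$ for a finite group $G$ and a central $z$ with $z^2=1$. A linear character $\chi$ has twist $\chi(z)$.

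**(F2) Clifford theory** [BN, §2], [EGNO, §4.15]. Let a finite group $G$ act on a fusion category $\mathcal D$, and let $U:\mathcal D^G\to\mathcal D$ be the forgetful functor. For a simple $x$ with stabilizer $G_x$, choose isomorphisms $h(x)\to x$ for $h\in G_x$. They compose up to a 2-cocycle $\alpha_x$, and $\alpha_1$ is trivial.

The simple objects of $\mathcal D^G$ over the orbit $Gx$ correspond to the irreducible $\alpha_x$-projective representations $\pi$ of $G_x$. The object corresponding to $\pi$ has image $(\dim\pi)\sum_{y\in Gx}y$ under $U$. Tensoring it with $W\in\operatorname{Rep}G$ replaces $\pi$ by $\pi\otimes W|_{G_x}$. The classical example is $\operatorname{Rep}\Gamma\simeq(\operatorname{Rep}A)^{\Gamma/A}$ for $A\trianglelefteq\Gamma$.

**(F3) Modularization** [Br], [Mü], [DGNO, §4]. If $\mathcal C$ is pseudo-unitary and $\mathcal C'=\operatorname{Rep}(G,1)$, then $\mathcal C\simeq\mathcal D^G$ for a braided action on a pseudo-unitary modular category $\mathcal D$. Conversely, every such $\mathcal D^G$ is pseudo-unitary and premodular, with Müger center $\operatorname{Rep}G$. The action preserves dimensions, twists and the $S$-matrix. The functor $U$ preserves dimensions and twists.

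**(F4) Modular data** [EGNO, Chapter 8]. Let $\mathcal D$ be pseudo-unitary and modular, and put $\Delta=\sum_x d_x^2$.

- The matrix $S$ of traces of double braidings is symmetric, with $S_{1x}=d_x$. Its rows are orthogonal, each of squared length $\Delta$.
- The characters of the Grothendieck ring are exactly the maps $h_y(x)=S_{xy}/d_y$, and these are distinct.
- The numbers $d_x$ and $\Delta/d_x^2$ are algebraic integers.
- The twists are roots of unity, and $\bigl|\sum_x d_x^2\theta_x\bigr|^2=\Delta$.

We also use the balancing axiom $\theta_{x\otimes y}=c_{y,x}c_{x,y}(\theta_x\otimes\theta_y)$, and the identity $c_{x,x}=\theta_x\,\mathrm{id}$ for invertible $x$.

## 3. The orbit count

Let $k(G)$ be the number of conjugacy classes of $G$. The first lemma is classical. We include a proof so that no table of groups is needed.

**Lemma 1.** *The groups with $k(G)=2,3,4$ are, respectively,*
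$$\mathbb Z_2;\qquad \mathbb Z_3,\ S_3;\qquad \mathbb Z_4,\ V,\ D_{10},\ A_4 .$$
*The only nonsolvable group with $k(G)=5$ is $A_5$.*

*Proof.* Let $G$ be nonabelian of order $n$, with $k\le5$ classes. Let $c_1\le\dots\le c_{k-1}$ be the centralizer orders of the nonidentity classes. The class equation is
$$\sum_i 1/c_i=1-1/n,\tag{1}$$
and it gives $2\le c_1<k$.

Suppose $c_1=2$, so some involution $t$ has centralizer $\langle t\rangle$. A Sylow 2-subgroup containing $t$ has center $\langle t\rangle$, and hence equals $\langle t\rangle$. So $n=2m$ with $m$ odd, and the sign of the regular action has a kernel $A$ of order $m$. The $m$ conjugates of $t$ fill $G\setminus A$, so $(ta)^2=1$ for all $a\in A$. Thus $t$ inverts $A$, the group $A$ is abelian, and $k=(m+3)/2$. Hence $G$ is $S_3$, $D_{10}$ or $D_{14}$. From now on assume $c_1\ge3$.

Let $k=4$. Then $c_1=3$ and $1/c_2+1/c_3+1/n=2/3$, so $c_2\le4$. If $c_2=4$, then $12\mid n$ and this sum is at most $7/12$. So $c_2=3$, and $(c_3,n)$ is $(6,6)$ or $(4,12)$. No group of order 6 has four classes. Hence $G$ is centerless of order 12, that is, $G=A_4$.

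Let $k=5$ with $G$ nonsolvable. Then $n\ge60$, so the sum in (1) lies in $[59/60,1)$. If $c_1=4$, the sum is $1$ or at most $19/20$. So $c_1=3$. If $c_2\ge5$, the sum is at most $14/15$. If $c_2=4$, then $2/5\le1/c_3+1/c_4<5/12$. This forces $c_3=c_4=5$, so $n=60$ and $G=A_5$.

Finally, if $c_2=3$, then two classes consist of elements of order 3. By Burnside's $p^aq^b$ theorem, $n$ has two other prime divisors. Each accounts for one remaining class, so all nonidentity elements have prime order. One of these two primes, say $q$, is at least 5. All elements of order $q$ are conjugate, so the normalizer of a subgroup of order $q$ maps onto $\mathbb Z_{q-1}$. This gives an element of composite order, a contradiction. ∎

**Lemma 2.** *Let $G\ne1$ act on a fusion category $\mathcal D\ne\mathrm{Vec}$, and suppose $\mathcal D^G$ has rank 5. Then the action on the nonunit simple objects of $\mathcal D$ has one of these forms.*

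- **(A)** *There are $5-k(G)$ orbits, all free.*
- **(B)** *$G=\mathbb Z_2$, with one fixed point and one free orbit.*
- **(C)** *$G=S_3$, with a single orbit, of size 3.*
- **(D)** *$G=V$, there is a single nonunit simple object $y$, and $N_{yy}^y\neq1$.*
- **(E)** *$G=A_4$, with a single orbit, of size 3, and $\mathcal D$ is not pointed.*

*Proof.* By (F2), the unit contributes $k(G)$ simple objects to $\mathcal D^G$, and each free orbit contributes one. So $k(G)\le4$, and if all nonunit orbits are free we have (A). Otherwise some $x\ne1$ has a stabilizer $H\ne1$.

Suppose $k(G)\le3$. Then $H$ is $\mathbb Z_2$, $\mathbb Z_3$ or $S_3$. These groups have trivial Schur multiplier, so the orbit of $x$ contributes $k(H)$ objects. The inequality $k(G)+k(H)\le5$ forces $H=\mathbb Z_2$, which gives (B) or (C).

Suppose $k(G)=4$. Then there is one nonunit orbit, and it contributes one object. So the $\alpha_x$-twisted group algebra of $H$ is a matrix algebra. Hence $|H|$ is a square and $[\alpha_x]\ne1$. Since $|G|\in\{4,10,12\}$ and cyclic groups have trivial multiplier, $H=V$ and $G$ is $V$ or $A_4$.

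Thus $V$ fixes every nonunit simple object, and each has the nontrivial class in $H^2(V,\mathbb C^\times)\cong\mathbb Z_2$. For any three such objects $x,y,z$, the space $\operatorname{Hom}(z,x\otimes y)$ is a projective representation of $V$ with class $[\alpha_x\alpha_y\alpha_z^{-1}]\neq1$. It therefore cannot have dimension 1. This gives (D) and (E), since a group of order 4 contains nonidentity elements with $xy=z$. ∎

## 4. The symmetric case

By (F1), we must find the groups $\Gamma$ with five classes. If $\Gamma$ is abelian it is $\mathbb Z_5$, and if it is nonsolvable it is $A_5$. Otherwise choose an abelian normal subgroup $A$ with $1\ne A\ne\Gamma$. Apply Lemma 2 to $G=\Gamma/A$ and $\mathcal D=\operatorname{Rep}A$. This category is pointed, so (E) does not occur.

In case (A), $|A|=1+|G|(5-k(G))$. For the seven groups of Lemma 1 this equals $7,7,13,5,5,11,13$, which is always prime. Since $G$ acts faithfully on $A$, it is cyclic, so it is $\mathbb Z_2$, $\mathbb Z_3$ or $\mathbb Z_4$. A Sylow subgroup is then a complement to $A$. Hence $\Gamma$ is $D_{14}$, $\mathbb Z_7\rtimes\mathbb Z_3$ or $\mathbb Z_5\rtimes\mathbb Z_4$.

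In cases (B) and (D), $|\Gamma|=8$, so $\Gamma$ is $D_8$ or $Q_8$.

In case (C), $A=V$ and $G=\operatorname{Aut}V$. A Sylow 3-subgroup $P$ has $N_A(P)=C_A(P)=1$. So $P$ has four conjugates, and its normalizer, of order 6, is a complement to $A$. Hence $\Gamma=V\rtimes S_3=S_4$. This proves part 1.

## 5. The properly premodular case

Here $\mathcal C'=\operatorname{Rep}(G,z)$ with $2\le k(G)\le4$.

Suppose $z\ne1$. The nonabelian groups in Lemma 1 are centerless, so $G$ is abelian and has a character $\chi$ with $\chi(z)=-1$. Tensoring with $\chi$ permutes the five simple objects of $\mathcal C$ and negates each twist. The product of the five twists then equals its own negative, which is impossible.

So $z=1$. By (F3), $\mathcal C=\mathcal D^G$ with $\mathcal D\ne\mathrm{Vec}$ modular, and Lemma 2 applies.

Define the *weight* of an orbit $Gx$ to be $w=|Gx|\,d_x^2$. The twist is constant on the orbit, so the Gauss sum in (F4) has absolute value at least $w-(\Delta-w)$. That is,
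$$2w\le\Delta+\sqrt\Delta.\tag{2}$$
If there is only one nonunit orbit, with weight $w$ and twist $\theta$, then (F4) reads $|1+w\theta|^2=1+w$. That is,
$$w=1-2\operatorname{Re}\theta\le3.\tag{3}$$
Such an orbit therefore has at most three elements. If it has three, then $\mathcal D$ is pointed and $\theta=-1$. **This excludes (E).**

When $G=\mathbb Z_2$, let $\chi\in\mathcal C$ be the sign character. By (F2), a fixed simple object of $\mathcal D$ has two lifts $F$ and $\chi F$, and a free orbit has one lift $X=\chi X$. Hence
$$\text{an object }Z\text{ with }\chi Z=Z\text{ is determined by }U(Z).\tag{4}$$

### 5.1. Case (A) gives row (a)

Put $m=|G|$. If $k(G)=4$, there is a single nonunit orbit, of size $m\geq4$, contrary to (3). So $m$ is $2$, $3$ or $6$, and $\mathcal D$ has rank $r=7$, $7$ or $13$ respectively.

*The dimensions are integers.* Since $h_{gy}(gx)=h_y(x)$, the character $h_y$ is $G$-invariant only if $y$ is fixed by $G$, that is, only if $y=1$. Every Galois conjugate of the dimension character $h_1$ is $G$-invariant, and so equals $h_1$. Hence each $d_x$ is an integer, and $d_x^2$ divides $\Delta$.

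*The category $\mathcal D$ is pointed.* Since $\Delta\equiv1\pmod m$, each $d_x$ is prime to $m$. So $d_x^2\equiv1\pmod M$, where $M=8,3,24$ for $m=2,3,6$ respectively. Let $b$ be the largest dimension. The integer $q=\Delta/b^2$ satisfies
$$m<q\le r,\qquad q\equiv\Delta\equiv r\pmod M .$$
So either $q=r$, or $m=3$ and $q=4$. In the latter case (2) gives $6b^2\le4b^2+2b$. Then $b=1$ and $\Delta=4<r$, which is impossible. Hence $\Delta=rb^2$, and every dimension equals $d_1=1$.

*The fusion rules.* Since $r$ is prime, the simple objects form the group $\mathbb Z_r$. By (F4), $S_{ij}=\zeta^{ij}$ for a primitive $r$th root of unity $\zeta$. The only automorphisms of $\mathbb Z_r$ preserving $S$ are $\pm1$. The action is faithful, so $G=\mathbb Z_2$ acts by negation and $r=7$.

For $i\neq0$ let $X_i=X_{-i}$ be the lift of the orbit $\{i,-i\}$, and put $X_0=1+\chi$. By (4),
$$\chi X_i=X_i,\qquad X_iX_j=X_{i+j}+X_{i-j}.$$
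These are the fusion rules of $\operatorname{Rep}D_{14}$.

### 5.2. Case (B) gives rows (b) and (c)

Let the simple objects of $\mathcal D$ be $1,f,x,x'$, where $G$ fixes $f$ and swaps $x$ and $x'$. Then $f^*=f$. The simple objects of $\mathcal C$ are $1,\chi,X,F,\chi F$, with $U(X)=x+x'$ and $U(F)=f$. Put $a=d_f$ and $b=d_x$.

The elements of the Grothendieck ring negated by the swap are the integer multiples of $u=x-x'$. So there are integers $\lambda,\mu$ with
$$fu=\lambda u,\qquad (x+x')u=\mu u .$$
We have $h_x(u)\ne0$, since otherwise $G$-invariance would make rows $x$ and $x'$ of $S$ equal. Hence $h_x(f)=\lambda$ and $h_x(x+x')=\mu$.

The sum of rows $x$ and $x'$ is therefore $b\,(2,2\lambda,\mu,\mu)$. It is orthogonal to the first row $(1,a,b,b)$, and its squared length is $2\Delta=2(1+a^2+2b^2)$. These two facts give
$$\mu b=-(1+\lambda a),\qquad 1+a^2=2\lambda^2b^2+(1+\lambda a)^2 .$$
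The second equation excludes $\lambda=0$. It also excludes $\lambda\ge1$ and $\lambda\le-2$, because then its right side is at least $2+a^2$. So $\lambda=-1$, and
$$a=b^2,\qquad \mu=b-b^{-1},\qquad \Delta=(1+a)^2 .$$
Applying (2) to the orbit $\{f\}$ gives $a^2\le3a+2$, so $a<4$. Thus $1\le b<2$ and $\mu\in\{0,1\}$. That is, $b=1$ or $b=\varphi=(1+\sqrt5)/2$.

**Suppose $b=1$.** Then $\mathcal D$ is pointed and $f^2=1$. From $\lambda=-1$ we get $fx=x'$ and $S_{fx}=-1$. Balancing gives $\theta_{x'}=-\theta_f\theta_x$, so $\theta_f=-1$. Also $\theta_x^2=S_{xx}=h_x(x)$ and $x^4=1$, so $\theta_x^8=1$. This gives the dimensions and twists in row (b).

The object $X$ is the only simple object of dimension 2. So it is self-dual and is fixed by the four invertible objects, and $X^2=1+\chi+F+\chi F$. To obtain the fusion rules of $\operatorname{Rep}D_8$, it remains to show that $F^2$ is $1$ rather than $\chi$.

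Choose isomorphisms $\beta:F\otimes X\to X$ in $\mathcal C$ and $\varepsilon:f\otimes f\to1$ in $\mathcal D$. Suppressing associators, we can write in $\mathcal D$
$$\gamma:=\beta\circ(1_f\otimes\beta)=\varepsilon\otimes s,\qquad s\in\operatorname{Aut}(x\oplus x')=\mathbb C^\times\times\mathbb C^\times .$$
Since $c_{f,f}=-\mathrm{id}$, we have $c_{f,f\otimes f}=\mathrm{id}$. Naturality of the braiding then gives $1_f\otimes\varepsilon=\varepsilon\otimes1_f$. So the identity
$$\beta\circ(1_f\otimes\gamma)=\gamma\circ(1_{f\otimes f}\otimes\beta)$$
reduces to $\beta\circ(1_f\otimes s)=s\circ\beta$. As $\beta$ maps $f\otimes x$ onto $x'$, the two components of $s$ are equal. Therefore $\varepsilon\otimes1_X$ is a scalar multiple of the equivariant map $\gamma$. Hence $\varepsilon$ is equivariant, and $F^2=1$.

**Suppose $b=\varphi$.** Then $a=\varphi+1$. An invariant object $n\cdot1+pf+q(x+x')$ has dimension $n+p+(p+2q)\varphi$. Since $\varphi$ is irrational, the object is determined by $n$ and its dimension. The products $f^2$, $f(x+x')$ and $(x+x')^2$ have $n=1,0,2$ and dimensions $3\varphi+2$, $4\varphi+2$, $4\varphi+4$. Hence
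$$f^2=1+f+x+x',\qquad f(x+x')=2f+x+x',\qquad (x+x')^2=2+2f+x+x' .$$

The first equation gives $FF^*=1+F_1+X$ with $F_1\in\{F,\chi F\}$. This object is self-dual, so $F_1$ is self-dual, and hence so are both lifts of $f$. They have the same square, so we may rename $F_1$ as $F$. Applying (4) to the other two equations, we get
$$F^2=1+F+X,\qquad FX=F+X+\chi F,\qquad X^2=1+F+X+\chi F+\chi .$$
These are the fusion rules of $PSU(2)_8$, with $1,F,X,\chi F,\chi$ as the spins $0,1,2,3,4$.

It remains to identify $\mathcal D$. By dimension, $xx^*$ is $1+x$ or $1+x'$. So one of $x,x'$ is self-dual, and hence both are. From $fu=-u$ and the formula for $f(x+x')$ we get $fx=f+x'$. Thus $xx'$ contains $f$, and equals $f$ by dimension. Then $N_{xx}^{x'}=N_{xx'}^x=0$, so $x^2=1+x$.

Since $xx'$ is simple, the double braiding of $x'$ with $x$ is a scalar $\tau$. The double braiding of $x'$ with $x^2=1+x$ is then $\tau^2$. Restricting to the two summands gives $1=\tau^2=\tau$. So the tensor product defines a braided functor $\langle x\rangle\boxtimes\langle x'\rangle\to\mathcal D$. It is bijective on simple objects, hence an equivalence. The group $G$ exchanges the two factors, so $\mathcal D\simeq\mathrm{Fib}\boxtimes\mathrm{Fib}$. This is row (c).

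### 5.3. Case (C) gives row (d)

By (3), $\mathcal D$ is pointed and its three nonunit simple objects have twist $-1$. By (F2), the simple objects of $\mathcal C$ are the irreducible representations $1,\chi,W$ of $S_3$ and two objects $Y,\chi Y$ of dimension 3 and twist $-1$. Also by (F2), $WY=Y+\chi Y$.

A subgroup $\mathbb Z_2\subset S_3$ acts on $\mathcal D$ as in §5.2, with $b=1$. The restriction functor $R:\mathcal D^{S_3}\to\mathcal D^{\mathbb Z_2}$ is a tensor functor. For a suitable choice of $F$,
$$R(W)=1+\chi,\qquad R(Y)=F+X,\qquad R(\chi Y)=\chi F+X .$$
The last two objects are distinct and self-dual, so $Y^*=Y$. Hence $Y^2=1+pW+qY+q'\chi Y$ for some $p,q,q'$. Comparing with
$$R(Y)^2=2+\chi+F+\chi F+2X$$
gives $Y^2=1+W+Y+\chi Y$. These are the fusion rules of $\operatorname{Rep}S_4$.

### 5.4. Case (D) gives row (e)

Here $y^2=1+ny$ with $n\ne1$. By (3), $n<d_y\le\sqrt3$, so $n=0$ and $d_y=1$. Then (3) gives $\theta_y=\pm i$.

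The simple objects of $\mathcal C$ are the four characters of $V$ and one object $X$ with $U(X)=2y$. As the only simple object of dimension 2, $X$ is self-dual and is fixed by the four characters. So $X^2$ is their sum. This is row (e), and part 2 is proved.

## 6. Every case is realized

The eight groups in part 1 each have five conjugacy classes. The quantum group categories in part 3 are unitary and modular of rank 5.

For part 2, let $\mathrm{Sem}$ be the semion category. It is pointed and modular, with simple objects $1,s$, twist $\theta_s=i$, and $S_{ss}=-1$. Consider the following braided actions on modular categories.

- **(a)** The group $\mathbb Z_2$ acts by negation on $\mathbb Z_7$-graded vector spaces with braiding $e^{2\pi i jk/7}$ in degrees $(j,k)$.
- **(b)** The group $\mathbb Z_2$ swaps the factors of $\mathrm{Sem}\boxtimes\mathrm{Sem}$.
- **(c)** The group $\mathbb Z_2$ swaps the factors of $\mathrm{Fib}\boxtimes\mathrm{Fib}$.
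- **(d)** The group $S_3$ permutes the factors of $\mathrm{Sem}^{\boxtimes3}$, and so acts on the subcategory with simple objects $1,s_1s_2,s_1s_3,s_2s_3$. This subcategory is modular, because any two distinct nonunit simple objects have double braiding $-1$.

By (F2) and (F3), each equivariantization is pseudo-unitary of rank 5, with the Müger center and dimensions of the corresponding row. By part 2, it belongs to that row.

For **(e)**, let $W$ be the two-dimensional irreducible representation of $D_8$. Take the subcategory of $\operatorname{Rep}D_8\boxtimes\mathrm{Sem}$ generated by $X=W\boxtimes s$. The square $X^2$ is the sum of the four linear characters, so this subcategory has rank 5. The four characters lie in its Müger center. The object $X$ does not, since its double braiding with itself is $-1$. So the center is $\operatorname{Rep}V$, and $\theta_X=i$. Reversing the braiding gives $\theta_X=-i$. ∎
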